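\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\theenumi}{\roman{enumi}}

\title{A sharp classification of primitive permutation groups with finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B07, 20B15 (primary), and 20E28, 20F06, 20F67 (secondary)}

\begin{document}

\begin{abstract}
Smith's extension of the Aschbacher--O'Nan--Scott Theorem gives necessary conditions on an infinite primitive group with a finite point stabilizer. We determine exactly how the stabilizer can be placed relative to the socle, and which stabilizers at infinity the almost simple component can have. We also show that the description of the socle holds for no infinite stabilizer: every infinite group is the point stabilizer of a primitive group for which it fails.
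\end{abstract}

\maketitle

\section{Introduction}

A non-trivial transitive permutation group is primitive when its point stabilizers are maximal subgroups. The Aschbacher--O'Nan--Scott Theorem sorts the finite primitive groups according to the position of a point stabilizer relative to the socle. Smith \cite[Theorem 1.1]{smith} extended it to infinite primitive groups $G \leq \sym(\Omega)$ with a finite stabilizer $G_\alpha$. He showed that such a group has a unique minimal normal subgroup $M = K_1 \times \cdots \times K_m$, contained in every non-trivial normal subgroup, whose factors are infinite finitely generated simple groups permuted transitively by $G_\alpha$. There are three types: $M$ is simple and regular; $M$ is simple and not regular; or $m>1$ and $G$ lies in a wreath product in product action.

These conditions are only necessary. Smith went on to ask which finite groups occur as stabilizers, and which sets of subdegrees are possible (\cite[Section 3]{smith:bounded}). Our main result gives conditions that are both necessary and sufficient. To state it, put $K := K_1$ and
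\[ A := G_\alpha, \qquad N := N_A(K), \qquad R := A \cap K, \qquad Z := C_A(K). \]
Then $m = |A:N|$, and $M$ is regular exactly when $R=1$, so these groups determine the type. The group $H \leq \aut(K)$ induced by $N_G(K)$ is primitive on the cosets of the image $N/Z$ of $N$ (Lemma~\ref{lem:necessary}). We call $H$ the {\em component} of $G$. It equals $G$ when $m=1$.

In any permutation group, call a subgroup $P$ of a given point stabilizer a {\em stabilizer at infinity} if, outside every finite set of points, there is a non-empty set whose pointwise stabilizer within that point stabilizer is $P$. Let $\cS$ be the set of subgroups of $N/Z$ that are stabilizers at infinity for $H$. We call $(A,N,R,Z,\cS)$ the {\em signature} of $G$.

\begin{thm} \label{thm:main}
Let $A$ be a finite group, let $N \leq A$, let $R$ and $Z$ be normal subgroups of $N$, and let $\cS$ be a set of subgroups of $N/Z$. Then $(A,N,R,Z,\cS)$ is the signature of an infinite primitive permutation group if and only if:
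\begin{enumerate}
\item \label{c1} $R \cap Z = 1$ and $|N:Z| \geq 3$;
\item \label{c2} $Z$ is core-free in $A$, and $R^a \leq Z$ for all $a \in A \setminus N$;
\item \label{c3} the quotient map $N \to N/Z$ extends to no homomorphism $N_1 \to N/Z$ with $N < N_1 \leq A$; and
\item \label{c4} $\cS$ is a non-empty set of core-free subgroups of $N/Z$, closed under conjugation and intersection.
\end{enumerate}
When these conditions hold, the signature is realized with $2^{\aleph_0}$ pairwise non-isomorphic simple groups $K$. Moreover, one can arrange that $\cS$ is exactly the set of two-point stabilizers $H_{\gamma\delta}$ with $\delta \neq \gamma$, where $H_\gamma = N/Z$.
\end{thm}

Proposition~\ref{prop:rebuild} recovers $G$ from $A$ and the action of $N$ on $K$, and says exactly when such data give a primitive group. The following consequence answers Smith's first question, and answers the second (\cite[Question 3.7]{smith:bounded}) for infinite groups up to a scaling factor.

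\begin{cor} \label{cor:main} \
\begin{enumerate}
\item Let $B$ be a normal subgroup of a finite group $A$. There is an infinite primitive group $G$ with simple socle $M$, with $G_\alpha = A$ and with $M_\alpha = B$ if and only if $|A| \geq 3$.
\item Let $d_1 < \cdots < d_k$ be positive integers. There are an integer $c$ and an infinite primitive group whose non-trivial subdegrees are precisely $cd_1, \ldots, cd_k$ if and only if every $d_i$ divides $d_k$.
\end{enumerate}
\end{cor}

The existence half of Theorem~\ref{thm:main} rests on a second criterion. Call a finite subgroup $A$ of a group $\Gamma$ {\em locally maximal} if $|A| \geq 3$, no finite subgroup of $\Gamma$ properly contains $A$, and $N_\Gamma(P) = A$ for every non-trivial $P \unlhd A$.

\begin{thm} \label{thm:hyperbolic}
A finite subgroup $A$ of a non-elementary hyperbolic group $\Gamma$ is locally maximal if and only if, for every finite $F \subseteq \Gamma$, some homomorphism injective on $F$ maps $\Gamma$ onto an infinite primitive permutation group and maps $A$ onto a point stabilizer.
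\end{thm}

Our last theorem shows that finiteness cannot be replaced by any weaker assumption on the isomorphism type of the stabilizer, even if abelian socles and infinitely many simple factors are allowed in the conclusion.

\begin{thm} \label{thm:infinite}
A group $A$ is finite if and only if every primitive permutation group with point stabilizer isomorphic to $A$ has a minimal normal subgroup that is abelian or a direct product of simple groups.
\end{thm}

Smith's theorem has been extended before by widening its hypotheses. Neumann, Praeger and Smith \cite{nps} study minimal normal subgroups when the stabilizer satisfies the minimal condition on normal subgroups; by Theorem~\ref{thm:infinite}, these need not be products of simple groups. Smith \cite{smith:tdlc} treats closed primitive groups with finite suborbits, and the versions in \cite{mp} and \cite{ps} assume that suitable minimal normal subgroups exist. These are structure theorems, and they do not decide which finite data occur.

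The closest existence results are the Tarski monsters of Ol'shanski\u{\i} and the embedding theorems of Obraztsov \cite{obraztsov}, which supply the examples in \cite[Section 4]{smith}. Those theorems already allow one to prescribe the stabilizer and the outer automorphism group, so we claim little novelty for Corollary~\ref{cor:main}(i) on its own. The stabilizers they produce are malnormal, which corresponds to $\cS = \{1\}$. Our reduction to the component adapts arguments of Kov\'acs \cite{kovacs} and Baddeley \cite{baddeley} for finite groups (see also \cite{ps}). The limit construction in Section~\ref{sec:hyp} follows Ol'shanski\u{\i} \cite{olshanskii}, and a theorem of Minasyan \cite{minasyan} lets us carry the two-point stabilizers through it.

We do not determine which simple groups $K$ occur. Nor do we determine the exact sets of subdegrees, since the two-point stabilizers of a general $G$ are not determined by its stabilizers at infinity.

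\section{The signature}

Groups act on the right, $x^g = g^{-1}xg$, and a group with trivial centre is identified with its group of inner automorphisms. We use two standard facts. Neumann's Lemma says that no group is a finite union of cosets of subgroups of infinite index. Scott's Lemma says that a subdirect subgroup of a product of finitely many nonabelian simple groups is a direct product of full diagonal subgroups, whose supports partition the factors (see \cite{ps}).

In the first two lemmas, $G$ is an infinite primitive group with a finite stabilizer $A = G_\alpha$, and the notation is that of the introduction. Note that $G = MA$ and $C_G(M) = 1$.

\begin{lemma} \label{lem:fixed}
If $1 \neq P \unlhd A$ then $N_G(P) = A$. There are infinitely many $\beta$ with $G_{\alpha\beta} = 1$. The stabilizers at infinity form a non-empty set of core-free subgroups of $A$, closed under conjugation and intersection.
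\end{lemma}

\begin{proof}
The first claim holds because $A$ is maximal and core-free. The elements $g$ with $A \cap A^g \neq 1$ form finitely many cosets of centralizers of non-trivial elements. These centralizers have infinite index, because subgroups of finite index contain $M$. Neumann's Lemma now gives the second claim.

Closure under conjugation and intersection is clear. Let $1 \neq P \unlhd A$. If $P$ fixes $\alpha^g$ then $gPg^{-1} \leq A$, and this confines $g$ to finitely many cosets of $N_G(P) = A$. So $P$ fixes only finitely many points, and lies in no stabilizer at infinity.
\end{proof}

Given a finite group $N$ with normal subgroups $R$ and $Z$, and an infinite simple group $K$, call a homomorphism $\phi : N \to \aut(K)$ {\em compatible} if $\ker \phi = Z$, if $\phi(N) \cap K = \phi(R)$, and if $\phi(N)$ is maximal in $K\phi(N)$. The last condition says that no $N$-invariant subgroup lies strictly between $\phi(R)$ and $K$. It makes $K\phi(N)$ a primitive group on the cosets of $\phi(N)$; the action is faithful because every non-trivial normal subgroup contains $K$.

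\begin{lemma} \label{lem:necessary}
The conjugation action $\phi : N \to \aut(K)$ is compatible, and conditions {\rm (\ref{c1}), (\ref{c2})} and {\rm (\ref{c4})} of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
For an $N$-invariant subgroup $Y \leq K$ put $Y^* := \prod_t Y^t$, where $t$ runs over a right transversal of $N$ in $A$. This group is normalized by $A$. If $Y$ is finite then so is $Y^*A$, whence $Y \leq R$. Taking $Y$ to be the projection of $A \cap M$ to $K$ gives $A \cap M = R^*$. Taking $Y = \phi(N) \cap K$ gives $\phi(N) \cap K = \phi(R)$. If $R < Y$ then $Y^*A = G$, so $M = Y^*(A \cap M) = Y^*$ and $Y = K$. Thus $\phi$ is compatible.

Lemma~\ref{lem:fixed}, applied to $H = K\phi(N)$, gives (\ref{c4}). A primitive group with a stabilizer of order at most $2$ is cyclic or is generated by two involutions, so $|N:Z| \geq 3$. Also $R \cap Z \leq Z(K) = 1$. The core of $Z$ in $A$ centralizes $M$ and so is trivial. Finally, if $a \in A \setminus N$ then $R^a \leq A \cap K^a \leq Z$.
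\end{proof}

Now let $A,N,R,Z$ be any finite groups satisfying (\ref{c1}) and (\ref{c2}), and let $\phi : N \to \aut(K)$ be compatible. Let $A$ act on
\[ M := \{ f : A \to K \mid f(an) = f(a)^{\phi(n)} \text{ for all } a \in A,\ n \in N \} \]
by $f^b(a) = f(ba)$. Identify $K$ with the functions supported on $N$, by evaluation at $1$. Then $M$ is the direct product of the $|A:N|$ translates of $K$, and $N$ acts on $K$ through $\phi$. The action of $A$ is faithful since $Z$ is core-free. Define $G(\phi) := MA \leq \aut(M)$, acting on the cosets of $A$. This action is faithful, because a finite normal subgroup of $G(\phi)$ meets $M$ trivially and so centralizes it.

\begin{prop} \label{prop:rebuild}
The group $G(\phi)$ is primitive if and only if $\phi$ extends to no homomorphism $N_1 \to \aut(K)$ with $N < N_1 \leq A$. No such extension exists if $R \neq 1$. When $G(\phi)$ is primitive, its signature begins $(A,N,R,Z)$ and its component is $K\phi(N)$. Every infinite primitive group with a finite stabilizer is permutation isomorphic to $G(\phi)$, where $\phi$ is the homomorphism of Lemma~\ref{lem:necessary}.
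\end{prop}

\begin{proof}
By (\ref{c2}), an element $r \in R$ centralizes every factor of $M$ except $K$, so it is the inner automorphism $\phi(r)$. Conversely, an element of $A \cap M$ lies in $N$, so its coordinate in $K$ lies in $\phi(N) \cap K = \phi(R)$. Hence $A \cap M = R^*$ and $A \cap K = R$. This proves the third assertion.

Suppose that $\phi_1$ extends $\phi$ to $N_1 > N$, and take $a \in N_1 \setminus N$. The kernel of $\phi_1$ contains $R^a$, and therefore contains $R$. Thus $R \leq Z$, and $R = 1$. The functions satisfying $f(an) = f(a)^{\phi_1(n)}$ for all $n \in N_1$ form a non-trivial proper $A$-invariant subgroup of $M$, so $A$ is not maximal in $G(\phi)$.

Suppose instead that $A$ is not maximal, so that there is an $A$-invariant subgroup $X$ with $R^* < X < M$. Its projection to $K$ is $N$-invariant and larger than $R$, so $X$ is subdirect. By Scott's Lemma, $X$ is a product of full diagonal subgroups, which $A$ permutes transitively. Since $X \neq M$, the one whose support includes $K$ involves more than one factor. Its normalizer $N_1$ in $A$ therefore properly contains $N$. Identifying this diagonal subgroup with $K$ by projection, we obtain an extension of $\phi$ to $N_1$.

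For the last assertion, let $G$ be given and let $\pi_1$ project its socle onto $K$. The map $x \mapsto (a \mapsto \pi_1(x^a))$ is an $A$-equivariant isomorphism from the socle to the group $M$ just constructed. As $G$ acts faithfully on its socle by conjugation, the assertion follows.
\end{proof}

\section{Primitive quotients of hyperbolic groups} \label{sec:hyp}

We assume the basic properties of hyperbolic groups (see \cite{bh}). In particular there are finitely many conjugacy classes of finite subgroups, centralizers of elements are quasiconvex, and finite unions and products of quasiconvex sets are quasiconvex. A non-elementary subgroup $J$ has finite centralizer, and among the finite subgroups that it normalizes there is a largest, written $E(J)$. If $E(J) = 1$, then $J$ contains an element $h$ of infinite order such that no non-trivial element of finite order commutes with a non-trivial power of $h$ (\cite[Section 3]{olshanskii}; see also \cite[Lemma 5.6]{hull}).

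We quote the following result. It combines part of \cite[Theorem 1]{minasyan} with the description of $G$-subgroups in \cite[Theorem 1]{olshanskii}.

\begin{thm}[Ol'shanski\u{\i}, Minasyan] \label{thm:om}
Let $J$ be a non-elementary subgroup of a hyperbolic group $\Gamma$. Suppose that $E(J) = E(\Gamma)$, and that $J$ and $\Gamma$ induce the same automorphisms of $E(\Gamma)$. Let $Q \subseteq \Gamma$ be quasiconvex, with $J \not\subseteq F_1Q^{-1}QF_2$ for all finite $F_1, F_2 \subseteq \Gamma$. Then there is a homomorphism $\psi$ from $\Gamma$ onto a non-elementary hyperbolic group $\Delta$ such that:
\begin{enumerate}
\item $\psi(J) = \Delta$, and $\psi$ is injective on $Q$;
\item elements of $Q$ with conjugate images are conjugate in $\Gamma$;
\item $C_\Delta(\psi(a)) = \psi(C_\Gamma(a))$ for all $a \in Q$; and
\item every element of finite order in $\Delta$ is the image of an element of finite order. \qed
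\end{enumerate}
\end{thm}

Write $\Tr(a,b) := \{g : a^g = b\}$. For a finite set $T$ of elements of finite order, let $\cL(T)$ be the union of the sets $\Tr(a,b)$ with $a,b \in T \setminus \{1\}$. Thus $\cL(A) = \{g : A \cap A^g \neq 1\}$. Call an epimorphism $\psi$ {\em tame} if:
\begin{itemize}
\item its kernel is torsion-free;
\item every element of finite order in its image lifts to an element of finite order; and
\item it maps $\Tr(a,b)$ bijectively onto $\Tr(\psi(a),\psi(b))$ for all non-trivial $a,b$ of finite order.
\end{itemize}
Composites and direct limits of tame epimorphisms are tame, since an equation that holds in a direct limit holds at some finite stage.

Suppose that $\psi$ is tame and is injective on $T$ and on $\cL(T)$, and let $P \subseteq T$ be a non-trivial subgroup. Then
\begin{equation} \label{eq:lift}
\psi(P)^{u} \subseteq \psi(T) \quad \Longrightarrow \quad u = \psi(g) \text{ for some } g \in \cL(T) \text{ with } P^g \subseteq T.
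\end{equation}
Indeed, for each $a \in P \setminus \{1\}$ the element $u$ has a lift in $\cL(T)$ that conjugates $a$ into $T$, and these lifts coincide by injectivity.

\begin{lemma} \label{lem:step}
Let $A$ be locally maximal in a non-elementary hyperbolic group $\Gamma$, and let $\Gamma_0$ be a normal subgroup with $\Gamma = \Gamma_0A$. Let $F \subseteq \Gamma$ be finite and let $x \in \Gamma \setminus A$. Then there is a tame epimorphism $\psi$ from $\Gamma$ onto a non-elementary hyperbolic group $\Delta$, injective on $F \cup \cL(A)$ and with kernel in $\Gamma_0$, such that $\Delta = \psi(\langle A,x \rangle)$ and $\psi(A)$ is locally maximal in $\Delta$.
\end{lemma}

\begin{proof}
The group $J := \langle A,x \rangle$ is infinite. A finite subgroup of $\Gamma$ normalized by $J$ lies in $A$, since $A$ is a maximal finite subgroup. It is then trivial, since $x$ normalizes it. An infinite elementary group without non-trivial finite normal subgroups is cyclic or dihedral, and cannot contain $A$. Hence $J$ is non-elementary and $E(J) = E(\Gamma) = 1$. Choose $h \in J$ as at the start of this section.

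Let $T$ be a finite union of finite subgroups that includes $A$ and a conjugate of every finite subgroup of $\Gamma$. Then $\cL(T)$ contains $T$ and is closed under inversion. Let $n$ be the product, over all primes $p$, of the largest order of a finite $p$-subgroup of $\Gamma$. Let $Q$ be the set of products of at most $n$ elements of $F \cup \cL(T)$. Each non-empty $\Tr(a,b)$ is a coset of a centralizer, so $Q$ is quasiconvex.

For finite $F_1$ and $F_2$, the set $F_1Q^{-1}QF_2$ lies in a finite union of sets $g_0C_1g_1 \cdots C_kg_k$, where each $C_i$ is the centralizer of a non-trivial element of finite order. Suppose that it contains $\langle h \rangle$. Geodesic polygons with boundedly many sides are uniformly thin, so arbitrarily many powers of $h$ lie within a fixed distance of a single coset $gC_i$. Two of them then lie in one set $gC_ig'$, so $gC_ig^{-1}$ contains a non-trivial power of $h$. This contradicts the choice of $h$. Hence $J \not\subseteq F_1Q^{-1}QF_2$.

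To keep the kernel inside $\Gamma_0$, let $W$ be the finite module $\mathbb{F}_2[\Gamma/\Gamma_0]$. We apply Theorem~\ref{thm:om} to the group $W \rtimes \Gamma$, the subgroup $WJ$ and the subset $WQ$. The hypotheses hold because $E(WJ) = E(W\Gamma) = W$ and $\Gamma = \Gamma_0J$. We obtain $\psi^* : W\Gamma \to \Delta^*$, which induces $\psi : \Gamma \to \Delta := \Delta^*/\psi^*(W)$. The kernel of $\psi^*$ meets $W$ trivially, so it centralizes $W$ and lies in $W\Gamma_0$. Thus $\ker \psi \leq \Gamma_0$. Clearly $\Delta$ is non-elementary hyperbolic, $\psi(J) = \Delta$, the map $\psi$ is injective on $Q$, and elements of finite order lift to elements of finite order.

In checking the other conditions for tameness we may conjugate, and so assume that $a,b \in T \setminus \{1\}$. Then $\psi(a) \neq 1$, and $\psi$ is injective on $\Tr(a,b)$. Suppose that $\psi(a)^u = \psi(b)$. A lift $u^* \in \Delta^*$ of $u$ conjugates $\psi^*(a)$ to $\psi^*(wb)$ for some $w \in W$. By parts (ii) and (iii) of Theorem~\ref{thm:om}, $u^*$ is the image of an element conjugating $a$ to $wb$. The projection of this element to $\Gamma$ lies in $\Tr(a,b)$ and maps to $u$. So $\psi$ is tame.

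It remains to prove that $\psi(A)$ is locally maximal. By (\ref{eq:lift}), for every non-trivial subgroup $P \subseteq T$ the map $\psi$ restricts to an isomorphism
\begin{equation} \label{eq:norm}
N_\Gamma(P) \longrightarrow N_\Delta(\psi(P)).
\end{equation}
This gives the condition on normalizers. Next, a non-trivial finite $p$-subgroup of $\Delta$ has non-trivial centre, so it is conjugate into $C_\Delta(\psi(a))$ for some $a \in T \setminus \{1\}$. This centralizer is the isomorphic image of $C_\Gamma(a)$. Hence every finite $p$-subgroup of $\Delta$ is conjugate to $\psi(P)$ for some subgroup $P \subseteq T$. In particular, finite subgroups of $\Delta$ have order at most $n$.

Suppose that $D$ is finite and $\psi(A) < D \leq \Delta$. If some $u \in D \setminus \psi(A)$ satisfies $\psi(A) \cap \psi(A)^u \neq 1$, then $u$ lifts to some $g \in \cL(A) \setminus A$. The group $\langle A,g \rangle$ is infinite, so more than $n$ of its elements lie in $Q$. They inject into $D$, which is impossible.

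Therefore $D$ is a Frobenius group with complement $\psi(A)$. Its kernel is nilpotent, so $D$ normalizes a non-trivial finite $p$-subgroup. By (\ref{eq:norm}), $D$ is the isomorphic image of a finite subgroup of $\Gamma$. Hence $D^u = \psi(D_1)$ for some $u \in \Delta$ and some subgroup $D_1 \subseteq T$. Now (\ref{eq:lift}) gives $g$ with $A^g < D_1$, although $A$ is a maximal finite subgroup. This contradiction finishes the proof.
\end{proof}

\begin{thm} \label{thm:limit}
Let $A$, $\Gamma$, $\Gamma_0$ and $F$ be as in Lemma~\ref{lem:step}. There is a tame epimorphism $\psi : \Gamma \to G$, injective on $F \cup \cL(A)$ and with kernel in $\Gamma_0$, such that:
\begin{enumerate}
\item $G$ is infinite, acts faithfully and primitively on the cosets of $\psi(A)$, and has a simple socle $K$; and
\item the map $Ag \mapsto \psi(Ag)$ is an isomorphism between the unions of the non-regular $A$-orbits on the two coset spaces.
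\end{enumerate}
The group $K$ can be chosen in $2^{\aleph_0}$ pairwise non-isomorphic ways.
\end{thm}

\begin{proof}
Enumerate $\Gamma$ as $x_1, x_2, \ldots$. We pass through a sequence of quotients, each carrying a finite protected set on which all later maps are to be injective. The first protected set is $F$. At step $i$, enlarge the protected set so that it has at least $i$ elements. Then, if the current image of $x_i$ is not in that of $A$, apply Lemma~\ref{lem:step} to it.

Let $\psi : \Gamma \to G$ be the limit. It is tame, is injective on $F \cup \cL(A)$, and has kernel in $\Gamma_0$. The group $G$ is infinite, and $\psi(A)$ is maximal in it. By (\ref{eq:lift}) with $T = A$, the subgroup $\psi(A)$ is core-free. Since $\psi$ maps $\cL(A)$ bijectively onto $\cL(\psi(A))$, we have (ii).

Smith's theorem applies to $G$. Suppose that the socle has two distinct factors, and lift finite generating sets for them. At some finite stage the two sets commute. They generate non-elementary subgroups, since these have infinite simple quotients. This cannot happen in a hyperbolic group, so the socle is simple.

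It follows that the image of $A$ is not maximal at any finite stage. If it were, that hyperbolic group would be primitive, and by the argument just given it would have a simple subgroup of finite index. However, non-elementary hyperbolic groups are not simple (\cite{olshanskii}). So before each step we can choose $x \notin A$ with $\langle A,x \rangle$ proper, and Lemma~\ref{lem:step} gives a map with a non-trivial element $k$ in its kernel. We may either apply this map, or decline it and protect $\{1,k\}$. Different sequences of choices give different kernels, so there are $2^{\aleph_0}$ kernels in all. For a fixed finitely generated $K$ there are only countably many homomorphisms $\Gamma \to \aut(K)$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
One direction is Theorem~\ref{thm:limit} with $\Gamma_0 = \Gamma$. For the other, taking $F = A$ gives $|A| \geq 3$ by Lemma~\ref{lem:necessary}. Taking $F$ to be a finite overgroup of $A$ shows that $F = A$. If $g$ normalizes a non-trivial normal subgroup of $A$, then taking $F = A \cup \{g\}$ gives $g \in A$ by Lemma~\ref{lem:fixed}.
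\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first construct the component. When the socle is regular we also need some control of $\aut(K)$, to exclude the extensions in Proposition~\ref{prop:rebuild}. We obtain it by encoding the Cayley colour graph of the stabilizer in the conjugacy classes of finite cyclic subgroups of $K$.

\begin{prop} \label{prop:component}
Let $A$ be a finite group with $|A| \geq 3$, and let $B \unlhd A$. Let $\cS$ be a non-empty set of core-free subgroups of $A$, closed under conjugation and intersection. For $2^{\aleph_0}$ pairwise non-isomorphic infinite simple groups $K$ there is a primitive group $H$, with socle $K$ and stabilizer $H_\gamma = A$, such that:
\begin{enumerate}
\item $K \cap A = B$;
\item $\cS = \{H_{\gamma\delta} : \delta \neq \gamma\}$, and each member of $\cS$ arises from infinitely many $\delta$; and
\item if $B = 1$, then some homomorphism $\rho : \aut(K) \to A$ restricts to the identity on $A$.
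\end{enumerate}
\end{prop}

\begin{proof}
Note that $1 \in \cS$. Choose distinct primes $\ell$, $q$, $q'$ and $r_a$ (for $a \in A$), all greater than $|A|$. Let $\Gamma$ be the fundamental group of a star of groups with centre $A$ and the following leaves.
\begin{itemize}
\item For each $P \in \cS$ we take $P \times \Z$, amalgamated over $P$.
\item For each $b \in B \setminus \{1\}$ we take the Fuchsian triangle group $\langle x,y \mid x^\ell, y^\ell, (xy)^{|b|} \rangle$, amalgamated by $xy = b$.
\item If $B = 1$ we take, amalgamated over the trivial group, the group $\Theta$ with generators $z$, $z'$, $u_a$, $t_a$ (for $a \in A$) and the following relations: $z^q = z'^{\,q'} = u_a^{r_a} = 1$, and for each $a$ the elements $z$, $t_a^{-1}z't_a$ and $u_a$ commute pairwise.
\end{itemize}
The three commuting elements generate a cyclic group $U_a$ of order $qq'r_a$. The group $\Theta$ is the fundamental group of a finite graph of finite groups. Its vertex groups are $\langle z \rangle$, $\langle z' \rangle$ and the $U_a$. Each $U_a$ is joined to the first two vertices by edge groups of orders $q$ and $q'$, and those two vertices are joined by a trivial edge group. Thus all leaves are hyperbolic, and so is $\Gamma$. It is non-elementary because it contains $A * \Z$.

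We claim that $A \cap gAg^{-1} \in \cS$ for all $g \in \Gamma \setminus A$. Write $g = a_0g_1a_1 \cdots g_ka_k$ in reduced form, with $k \geq 1$, with $a_i \in A$, and with each $g_i$ in a leaf group but not in its edge group. An element $y \in A$ satisfies $y^g \in A$ exactly when, for each $i$, its conjugate by $a_0g_1 \cdots a_{i-1}$ lies in the $i$th edge group and stays there after conjugation by $g_i$. In a triangle group, $\langle b \rangle$ is the stabilizer of a point of the hyperbolic plane, and so is malnormal. Hence the intersection is trivial unless every $g_i$ lies in a leaf $P_i \times \Z$. In that case we may take $g_i$ in the factor $\Z$, and
\[ A \cap gAg^{-1} = \bigcap_{i=1}^{k} P_i^{(a_0a_1 \cdots a_{i-1})^{-1}} \in \cS. \]
This proves the claim. The non-trivial elements of the factor $\Z$ in $P \times \Z$ give infinitely many cosets $Ag$ with $A \cap A^g = P$.

Since members of $\cS$ are core-free, $N_\Gamma(P) = A$ whenever $1 \neq P \unlhd A$. A finite overgroup of $A$ fixes a vertex of the Bass--Serre tree. By the claim, this is the vertex of $A$ or one of its neighbours. In the second case $A$ is an edge group $\langle b \rangle$, and this is a maximal finite subgroup of its triangle group. So $A$ is locally maximal.

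Extend the quotient map $A \to A/B$ to a homomorphism $\pi : \Gamma \to A/B$ by sending each $t_a$ to $a$, and by killing the factors $\Z$, the triangle groups, and $z$, $z'$ and the $u_a$. Let $H$ be a quotient given by Theorem~\ref{thm:limit} with $\Gamma_0 = \ker \pi$, and let $K$ be its socle. Part (ii) follows from that theorem and, for the trivial subgroup, from Lemma~\ref{lem:fixed}.

The map $\pi$ descends to $H$ and kills $K$, so $K \cap A \leq B$. On the other hand $|H:K| \leq |A| < \ell$, so the triangle groups map into $K$. Hence $K \cap A = B$, which is (i), and $K$ is the kernel of $\pi$ in $H$.

Suppose that $B = 1$. In $\Gamma$, every cyclic subgroup of order $q$, $q'$ or $qq'r_a$ is conjugate to $\langle z \rangle$, $\langle z' \rangle$ or $U_a$ respectively. In the graph of groups for $\Theta$ the edges with groups of order $q$ form a tree, as do those with groups of order $q'$. So the normalizer of $\langle z \rangle$ is generated by the $U_a$, and that of $\langle z' \rangle$ by the $t_aU_at_a^{-1}$. Both lie in $\ker \pi$. By tameness, these statements remain true in $H$.

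Hence $\langle z \rangle^g \mapsto \pi(g)$ labels the $K$-classes of subgroups of order $q$ bijectively by $A$, and $\langle z' \rangle^g \mapsto \pi(g)$ does the same for order $q'$. An automorphism $\sigma$ of $K$ induces permutations $\sigma_1$ and $\sigma_2$ of these two sets of labels. The subgroups of orders $q$ and $q'$ in $U_a^g$ have labels $\pi(g)$ and $a\pi(g)$, and $\sigma$ permutes the $H$-conjugates of $U_a$. Therefore
\[ (ay)^{\sigma_2} = a \cdot y^{\sigma_1} \qquad \text{for all } a,y \in A. \]
It follows that $\sigma_1 = \sigma_2$ is right multiplication by an element $\rho(\sigma) \in A$. The map $\rho$ is a homomorphism that agrees with $\pi$ on $H$, and this proves (iii).
\end{proof}We can now prove Theorem~\ref{thm:main}. Conditions (\ref{c1}), (\ref{c2}) and (\ref{c4}) are necessary by Lemma~\ref{lem:necessary}. Condition (\ref{c3}) is necessary by Proposition~\ref{prop:rebuild}, since $N/Z \leq \aut(K)$.

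Conversely, assume the four conditions. Apply Proposition~\ref{prop:component} to $N/Z$, its normal subgroup $RZ/Z$ and the set $\cS$. The resulting homomorphism $\phi : N \to N/Z \leq \aut(K)$ is compatible, and part (ii) of that proposition shows that $\cS$ is the set of stabilizers at infinity for $K\phi(N)$. Suppose that $\phi$ has an extension $\phi_1$ to some $N_1 > N$. Then $R = 1$ by Proposition~\ref{prop:rebuild}, and following $\phi_1$ by $\rho$ contradicts (\ref{c3}). So $G(\phi)$ is primitive and has the required signature. \qed

\section{Infinite stabilizers}

In this section we prove Theorem~\ref{thm:infinite}. If $A$ is finite, the assertion is classical for finite primitive groups and is Smith's theorem for infinite ones.

For infinite $A$ we construct a faithful action of $A$ on a group $M$ that has no non-trivial proper invariant subgroup, and is neither abelian nor a direct product of simple groups. This suffices. Indeed, $M \rtimes A$ is then primitive on $M$ with stabilizer $A$, and $M$ is a regular minimal normal subgroup. Any other minimal normal subgroup is transitive and centralizes $M$, and so is isomorphic to $M$.

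Call an action by automorphisms {\em free} if no non-trivial element fixes a non-trivial element.

\begin{prop}
Such a group $M$ exists if $A$ is infinite and finitely generated.
\end{prop}

\begin{proof}
Obraztsov's theorem (\cite[Theorem C]{obraztsov}, as stated in \cite[Theorem 4.1]{smith}), applied with two infinite cyclic groups, gives a free action of $A$ on an infinite simple group $K$ whose non-trivial proper subgroups are all infinite cyclic.

If $k \neq 1$ and $a_1, a_2, a_3 \in A$ are distinct, then the three elements $k^{a_i}$ generate $K$. For otherwise they commute, and so have the same infinite cyclic centralizer. This is preserved by $1$, $a_1^{-1}a_2$ and $a_1^{-1}a_3$, which is impossible for a free action because $|\aut(\Z)| = 2$.

Let $Q$ be a just-infinite quotient of $A$. It has no non-trivial finite normal subgroup, so by Dietzmann's Lemma its non-trivial elements of finite order have centralizers of infinite index. We claim that for every finite $F \subseteq Q$ containing $1$ there is a set $C \subseteq Q$ of size $4$, containing $1$, such that
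\begin{equation} \label{eq:asym}
\text{the sets $cF$ $(c \in C)$ are disjoint, and $yCS \neq CS$ whenever $y \neq 1$ and $\emptyset \neq S \subseteq F$.}
\end{equation}
Choose $C_0$ of size $3$, containing $1$, with the sets $cF$ disjoint, and put $Y := C_0F(C_0F)^{-1}$. By Neumann's Lemma there is $d \in Q$ such that $dF \cap YC_0F = \emptyset$ and $y^d \notin FF^{-1}$ for all non-trivial $y \in Y$ of finite order. Put $C := C_0 \cup \{d\}$, and suppose that $yCS = CS$. Then $y$ has finite order. As $|C_0S| > |dS|$, the set $yC_0S$ meets $C_0S$, so $y \in Y$. Hence $yC_0S$ misses $dS$, and so $ydS = dS$. Thus $y^d \in FF^{-1}$ and $y = 1$. This proves the claim.

We now imitate the rank-one constructions of topological dynamics (compare \cite{danilenko}). Choose finite sets $\{1\} = F_0 \subseteq F_1 \subseteq \cdots$ with union $Q$, and sets $C_{n+1}$ satisfying (\ref{eq:asym}) for $F_n$, such that
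\[ F_{n+1} \supseteq C_{n+1}F_nF_n \cup C_{n+1}F_n(C_{n+1}F_n)^{-1}. \]
Put $D_n := \bigcup_{j>n} C_jC_{j-1} \cdots C_{n+1}$. By (\ref{eq:asym}) and induction on $j$, a product $c_j \cdots c_{n+1}x$ with $c_i \in C_i$ and $x \in F_n$ determines its factors. So the sets $D_nx$ with $x \in F_n$ are disjoint, and $D_n$ is the disjoint union of the sets $D_{n+1}c$ with $c \in C_{n+1}$.

Let $A$ act on $K^Q$ by $f^a(x) = f(x\bar{a}^{-1})^a$, where $\bar{a}$ is the image of $a$ in $Q$. Let $K_{n,x} \cong K$ consist of the functions that are constant on $D_nx$ and trivial elsewhere. Then $K_{n,x}^a = K_{n,x\bar{a}}$, and $K_{n,x}$ is the diagonal subgroup of $\prod_{c \in C_{n+1}} K_{n+1,cx}$. The direct products $M_n := \prod_{x \in F_n} K_{n,x}$ therefore increase with $n$, and $M_n^a \leq M_{n+1}$ when $\bar{a} \in F_n$. Their union $M$ is $A$-invariant, and $A$ acts faithfully on it.

A non-trivial normal subgroup of $M$ contains some $K_{n,x}$ with $x \in F_n$, and hence contains $K_{n+1,x}$. The normal closure of $K_{n+1,x}$ is supported on $D_{n+1}x$, so it does not contain $K_{n,x}$. Thus $M$ is nonabelian and has no minimal normal subgroup.

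Finally, let $X$ be an $A$-invariant subgroup containing a non-trivial $f \in M_n$. Let $S \subseteq F_n$ index the non-trivial coordinates of $f$, and put $\Sigma := C_{n+1}S$. For $y \in \Sigma$ choose $a_y \in A$ with image $y^{-1}$. Then $f^{a_y} \in M_{n+1}$, and its non-trivial coordinates are indexed by $\Sigma y^{-1}$. Let $X_0 \leq X$ be generated by these elements.

Fix $s \in S$, and let $k$ be the coordinate of $f$ at $s$. For $c \in C_{n+1}$ the coordinate of $f^{a_{cs}}$ at $1$ is $k^{a_{cs}}$, so $X_0$ projects onto $K_{n+1,1}$. For each $x \in F_{n+1} \setminus \{1\}$, condition (\ref{eq:asym}) gives $y \in \Sigma$ with $xy \notin \Sigma$. Then $f^{a_y}$ is trivial at $x$ and non-trivial at $1$. As $K$ is simple, the kernel in $X_0$ of the coordinate $x$ still projects onto $K_{n+1,1}$. An iterated commutator of all these kernels therefore equals $K_{n+1,1}$. Translating, we obtain $M_{n+1} \leq X$. This holds for all large $n$, so $X = M$.
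\end{proof}

For the remaining groups we use small cancellation along a chain of subgroups, in the spirit of Shelah \cite{shelah}. We need \cite[Theorem V.9.3]{ls}: if a symmetrized subset of a free product satisfies $C'(\lambda)$ with $\lambda \leq 1/6$, then every non-trivial element of its normal closure contains a subword of a cyclically reduced relator $r$ of length greater than $(1-3\lambda)|r|$. In particular the free factors embed in the quotient.

\begin{lemma} \label{lem:chain}
Let $P < P' < P''$ be groups, with both indices at least $4$. Let $P$ act freely on $M$, let $1 \neq L \unlhd M$, and let $x,y \in M$ with $y \neq 1$. Then the action extends to a free action of $P''$ on a group $M' \geq M$, generated by the translates of $M$, in which $x \in \langle y^p : p \in P'' \rangle$. Moreover, the normal closure $L'$ of $L$ in $M'$ satisfies $L' \cap M = L$ and is not centralized by $y$.
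\end{lemma}

\begin{proof}
Let $M_1$ be the free product of copies $M^t$ of $M$, indexed by the cosets $Pt$ in $P'$, with the induced action of $P'$. An element that fixes a reduced word fixes its first letter, so this action is free. Let $\overline{M}_1$ be the quotient obtained by replacing the one free factor $M$ by $M/L$.

Choose $t_1, t_2, t_3 \in P'$ in distinct right cosets of $P$, with $t_1^{-1}t_2 \neq t_2^{-1}t_3$, and put $v := y^{t_1}y^{t_2}y^{t_3}$. At most one letter of $v^p$ lies in $M$, so $v^p$ has non-trivial image in $\overline{M}_1$ for each $p \in P'$. These images are distinct. For suppose that $v^p$ and $v^{p'}$ have the same image. Comparing first letters, or last letters, gives $p = p'$ unless (up to symmetry) both $t_1p$ and $t_3p'$ lie in $P$. In that case $t_2p = t_1p'$ and $t_3p = t_2p'$, contrary to the choice of the $t_i$.

Induce again, from $P'$ to $P''$, to obtain a free product $M_2$ of copies of $M_1$. Let $\overline{M}_2$ be obtained by replacing the one factor $M_1$ by $\overline{M}_1$. The elements $v^p$ with $p \in P''$ are distinct non-trivial letters in both free products. Choose three of them, $a$, $b$ and $c$, from distinct factors other than $M_1$. With $n := 10^4$, put
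\[ r := x^{-1}(ab)c(ab)^2c \cdots (ab)^nc. \]
The {\em pattern} of a word records which of its letters lie in a common factor. A subword of length at least $19n$ of the cyclic word $r$ contains a segment $c(ab)^ic(ab)^{i+1}c$ with $i \geq 2$. The lengths of the alternating runs show that the pattern of this segment occurs at only one place in $r$, and nowhere in $r^{-1}$. This holds whether or not the letter $x^{-1}$ is trivial.

Consequently, if cyclic conjugates of $(r^p)^{\pm 1}$ and $(r^{p'})^{\pm 1}$ share an initial segment of length $20n$, then their signs and positions agree. Hence $a^p = a^{p'}$, so $p = p'$ and the two conjugates are equal. Since $|r| > n^2$, the symmetrized closure of $\{r^p : p \in P''\}$ satisfies $C'(1/100)$, both in $M_2$ and in $\overline{M}_2$.

Let $M'$ be the quotient of $M_2$ by these relators. Then $M \leq M'$, the group $P''$ acts on $M'$, and $x \in \langle y^p : p \in P'' \rangle$. The group $M'/L'$ is the corresponding quotient of $\overline{M}_2$, which contains $M/L$. So $L' \cap M = L$. For $1 \neq l \in L$ the commutator $[y,l^a]$ is a reduced word of length $8$, and so is non-trivial in $M'$.

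Suppose that some $p \neq 1$ fixes a non-trivial element of $M'$, and represent this element by a shortest word $g \in M_2$. The first letters of $g$ and $g^p$ differ, so $g^{-1}g^p$ becomes reduced after at most one merging of letters at the junction. It therefore contains a subword of a relator $r_0$ of length greater than $0.97|r_0|$. Since $g^{-1}$ and $g^p$ are shortest words, neither contains more than half of $r_0$. So the subword has more than $0.4|r_0|$ letters on each side of the junction. Hence $r_0$ contains both $h^{-1}$ and $h^p$, for some subword $h$ of $g$ of length $20n$. But $h$ and $h^p$ have the same pattern, and no pattern of this length occurs in both $r$ and $r^{-1}$. Thus the action is free.
\end{proof}

\begin{prop}
The required group $M$ exists if $A$ is not finitely generated.
\end{prop}

\begin{proof}
Let $\kappa := |A|$. No set of fewer than $\kappa$ elements generates $A$. By adding finitely many generators at a time, we can therefore write $A$ as the union of a continuous chain $(P_\xi)_{\xi < \kappa}$ with $P_0 = 1$, in which each step $P_\xi < P_{\xi+1}$ is made of two steps of index at least $4$.

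Begin with $M_0 := \Z$ and $L_0 := 2\Z$. Construct free actions of $P_\xi$ on groups $M_\xi$, with normal subgroups $L_\xi$, by using Lemma~\ref{lem:chain} at successor ordinals and taking unions at limits. Each $M_\xi$ has at most $\kappa$ pairs $(x,y)$ with $y \neq 1$. List them by $\kappa$, and fix a map $\kappa \to \kappa \times \kappa$ that takes each value on an unbounded set. Following this map, we can treat every pair at some stage after it appears.

Put $M := \bigcup M_\xi$ and $L := \bigcup L_\xi$. Then $A$ acts freely on $M$, with no non-trivial proper invariant subgroup. The normal subgroup $L$ is proper, since $L \cap M_0 = 2\Z$, and $C_M(L) = 1$. So $M$ is nonabelian and $L$ is not a direct factor. In a direct product of simple groups every normal subgroup is a direct factor, so $M$ is not such a product.
\end{proof}

This completes the proof of Theorem~\ref{thm:infinite}.

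\section{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), use the signature $(A,A,B,1,\{1\})$.

For (ii), a primitive group with bounded subdegrees has finite stabilizers (\cite{schlichting}, \cite{bl}). If it is infinite, its largest subdegree is $|G_\alpha|$ by Lemma~\ref{lem:fixed}, so the condition is necessary. Conversely, put $e_i := d_k/d_i$ and
\[ A := C_{3d_k} \times \prod_{i<k} (C_{e_i} \wr C_2). \]
Let $\cS$ consist of the trivial group and the two base factors of each wreath product. Theorem~\ref{thm:main}, applied to $(A,A,A,1,\cS)$, gives a simple primitive group whose non-trivial subdegrees are the numbers $|A|/e_i = cd_i$, where $c = |A|/d_k$.
\end{proof}

The groups $C_{e_i}$ here may be replaced by arbitrary non-trivial finite groups. Hence any finite list of finite groups that includes the trivial group is, up to isomorphism, the list of two-point stabilizers of an infinite simple primitive group with finite stabilizers.

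The product action type does restrict the stabilizer. Condition (\ref{c1}) gives $m \leq |G_\alpha|/3$, and equality holds for $A = C_{3^j}$ and $N = C_3$. If $A$ is abelian and $m>1$, then (\ref{c2}) forces $R = Z = 1$, and (\ref{c3}) says that $N$ contains every element of prime order. So a finite abelian group is the stabilizer of an infinite primitive group with non-simple socle if and only if its exponent is not squarefree and it is not $C_4$.

Finally, Theorem~\ref{thm:limit} also produces suborbits on which the stabilizer is not faithful. Let $\Gamma$ act regularly on the $5$-arcs of the trivalent tree (see \cite{dm}), and let $A$ be a vertex stabilizer, of order $48$. Since $A$ fixes no other point of the tree, it is a maximal finite subgroup. A non-trivial subgroup $P \unlhd A$ fixes no $5$-arc, so its fixed subtree is finite. Hence $N_\Gamma(P)$ is finite and equals $A$. Thus $A$ is locally maximal, and there are $2^{\aleph_0}$ infinite primitive groups with a stabilizer of order $48$ and a suborbit of length $3$.

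\end{document}
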